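\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\CC}{\mathbb{C}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\sG}{\mathsf{G}}\newcommand{\sB}{\mathsf{B}}\newcommand{\sU}{\mathsf{U}}\newcommand{\sP}{\mathsf{P}}\newcommand{\sL}{\mathsf{L}}\newcommand{\sN}{\mathsf{N}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
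\title[The universal unramified module beyond $GL(n)$]{The Whittaker model of the universal unramified module beyond $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an unramified reductive group over a local field with residue field $\FF_q$, and let $k$ be an algebraically closed field of characteristic $\ell\nmid q$. For $G=GL_n$, Moss proved that the universal unramified module $\cM_{\lambda,k}$ always embeds in its Whittaker space. We determine, for every $G$, every $\ell$ and every Hecke character $\lambda$, whether all nonzero submodules of $\cM_{\lambda,k}$ are generic. This holds for all $\lambda$ exactly when $\ell$ does not divide an explicit product $N_G$ of cyclotomic values at $q$. For $GSp_4$ and $U_3$ it fails exactly when $\ell\mid q+1$. The main step is to find all primes at which the Steinberg module of a finite reductive group is generated by its Whittaker vector.
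\end{abstract}
\maketitle

\section{The universal unramified module}

\subsection{Main results}
Let $F$ be a nonarchimedean local field of any characteristic, with uniformizer $\varpi$ and residue field $\FF_q$ of characteristic $p$. Let $\mathbf G$ be a connected reductive group over $\cO_F$. Put $G=\mathbf G(F)$ and $K=\mathbf G(\cO_F)$, and let $B=TU$ be a Borel subgroup defined over $\cO_F$. Let $k$ be an algebraically closed field of positive characteristic $\ell\ne p$.

Write $A=\ZZ[1/p]$, $\cM=A[G/K]$ and $\cZ=A[K\backslash G/K]$. For a $\cZ$-module $E$ put $\cM_E=\cM\otimes_{\cZ}E$. When $E$ is given by a homomorphism of commutative rings $\lambda:\cZ\to R$, this is the universal unramified module $\cM_{\lambda,R}$. A smooth $k[G]$-module $\pi$ is \emph{generic} if $\pi_{U,\psi}\neq0$ for some nondegenerate character $\psi$ of $U$.

To have a single Whittaker space we sometimes impose the condition
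\begin{equation}\tag{Z}
\text{the center of $\mathbf G$ is a torus $Z$ with $H^1(F,Z)=1$.}
\end{equation}
It holds for $GL_n$, $GSp_{2n}$, $GU_n$ and adjoint groups, passes to Levi subgroups, and makes all nondegenerate characters $T$-conjugate. Under (Z), fix $\psi$ of conductor zero and let $R$ be an $A[\mu_{p^\infty}]$-algebra. By Lemma~\ref{whitt} there is a unique map of $R[G]$-modules
$$\Lambda:\cM_{\lambda,R}\to\Ind_U^G\psi_R$$
taking $1_K\otimes1$ to a function with value $1$ at the identity.

For $G=GL_n(F)$ with $F$ of characteristic zero, and Noetherian $W(k)$-algebras $R$, Moss proved that $\Lambda$ is injective \cite{moss}. This answered a question from \cite[\S5.1]{cht}; the case $n=2$ goes back to Serre \cite{serre}. Moss raised the problem of other groups, noting that his induction needs all cuspidal representations to be generic. We solve this problem. The answer involves the following sets of integers.
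$$\begin{array}{l|l}
\text{type}&\cD\\\hline
A_n&\emptyset\\
B_n,\ C_n\ (n\ge2),\ D_n\ (n\ge4)&d\text{ even},\ 2\le d\le n\\
{}^2D_n\ (n\ge4)&d\text{ even},\ 2\le d\le n-1\\
{}^2A_n\ (n\ge2)&d\equiv2\bmod4,\ 2\le d\le n+1\\
G_2&2,3\\
{}^3D_4&2,3,6\\
F_4&2,3,4,6,8\\
E_6&2,3,4,6,9\\
{}^2E_6&2,3,4,6,12\\
E_7&2,3,4,6,9,14\\
E_8&2,3,4,5,6,8,9,10,12,14,15,20,24
\end{array}$$
The adjoint group of $\mathbf G_{\FF_q}$ is a product of Weil restrictions of absolutely simple groups over fields $\FF_{q_i}$. If $\cD_i$ are the corresponding sets and $\Phi_d$ is the cyclotomic polynomial, we define
$$N_G=\prod_i\prod_{d\in\cD_i}\Phi_d(q_i).$$
One sees from the table that $N_L$ divides $N_G$ for every Levi subgroup $L$.

\begin{thm}\label{ring}
Assume \textup{(Z)}. Let $R$ be any commutative $A[\mu_{p^\infty}]$-algebra in which $N_G$ is not a zero divisor. Then $\Lambda$ is injective for every $\lambda:\cZ\to R$.
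\end{thm}

For $GL_n$ we have $N_G=1$. In general no prime $\ell\neq p$ can be removed from $N_G$, and we can locate every exceptional $\lambda$.

\begin{thm}\label{main}
Let $G$ be any unramified group and let $\lambda:\cZ\to k$ be a homomorphism. The following are equivalent:
\begin{enumerate}
\item $\cM_{\lambda,k}$ has a nonzero submodule that is not generic;
\item $\lambda$ is the Hecke character of $\Ind_P^G\chi$, where $P=LN$ is a standard parabolic subgroup with $\ell\mid N_L$ and $\chi:L\to k^\times$ is an unramified character.
\end{enumerate}
Under \textup{(Z)}, they hold if and only if $\Lambda$ is not injective.
\end{thm}

The case $P=G$ is allowed, so exceptions exist exactly when $\ell\mid N_G$. For $GSp_4$ and $U_3$ this means $\ell\mid q+1$, and the exceptions are then the Hecke characters of the unramified characters of $G$.

\subsection{Earlier work and the method}
The flatness of $\cM$ over $\cZ$ has been studied in \cite{lazarus,bo,gk,moss}. Following \cite{serre,bo,gk}, we filter $\cM$ by distance in the Bruhat--Tits building. This reduces our theorems to a question about $\mathbf G(\FF_q)$: for which $\ell$ is its Steinberg module generated by a Whittaker vector?

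Quotients of the modular Steinberg module were studied by Gow \cite{gow} and Geck \cite{geck}. It has a unique simple quotient for $GL_n$ and for classical groups at linear primes (see \cite{geck}). For $GU_3(q)$ with $\ell\mid q+1$, a non-generic quotient is visible in the socle series in \cite[Theorem 4.1]{hiss}. Theorem~\ref{finite} answers the question in all types and at all $\ell\neq p$. Its proof uses the Coxeter varieties of Lusztig \cite{lusztig}, whose modular cohomology was studied by Bonnaf\'e, Dudas and Rouquier \cite{br,dudas,dr}.

\subsection{A consequence for unramified representations}
Moss's reduction of the Ihara conjecture rests on the local property below. Since $(\cM_{\lambda,k})_{U,\psi}$ is one-dimensional, a quotient of $\cM_{\lambda,k}$ is generic exactly when the kernel is not. We therefore obtain its exact range of validity.

\begin{cor}
Assume \textup{(Z)}. The following statement holds if and only if $\lambda$ is not as in Theorem~\ref{main}(2): for every generic $\pi$ generated by a $K$-fixed $\lambda$-eigenvector, the resulting map $\cM_{\lambda,k}\to\pi$ is an isomorphism.
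\end{cor}

\subsection{Further questions}
We do not treat ramified groups or nontrivial representations of $K$, and we do not find the constituents of $\ker\Lambda$ when it is nonzero. All our results are local.

\section{Whittaker vectors in the finite Steinberg module}\label{st:section}

In Sections~\ref{st:section}--\ref{class:section}, $\sG$ is the group of $\FF_q$-points of a connected reductive group with connected center, of semisimple $\FF_q$-rank $r$. Let $\sB$ and $\sB^-$ be opposite Borel subgroups, and let $\sU$ be the unipotent radical of $\sB$. Parabolic subgroups are written $\sP=\sL\sN$.

A \emph{Whittaker character} of $\sU$ is a character trivial on the non-simple root groups. The nondegenerate ones form a single $\sB$-orbit, and a module is generic if they occur in it. We call a $k[\sG]$-module \emph{null} if no Whittaker character occurs in it, degenerate or not. Equivalently, none of its Harish-Chandra restrictions, itself included, is generic. By Rodier's theorem \cite[Theorem 2.1]{br}, the Harish-Chandra restriction of a Gelfand--Graev module is a Gelfand--Graev module. With the Mackey formula, this shows that null modules are stable under Harish-Chandra induction as well as restriction.

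Let $\St\subset A[\sG/\sB]$ consist of the functions on chambers whose sum around every panel is zero. By Steinberg, it is free of rank one over $A[\sU]$ on the alternating sum $\epsilon$ of the chambers of the standard apartment. Its dual $\St^*$ is a quotient of $A[\sG/\sB]$, and $[c]\in\St^*$ denotes the image of a chamber $c$. For nondegenerate $\psi$, the vector
$$w_\psi=\sum_{u\in\sU}\psi(u)\,u\sB^-$$
spans the $\psi^{-1}$-eigenspace of $\St\otimes A[\mu_p]$. The sum of the idempotents of the nondegenerate characters lies in $A[\sU]$. Let $\cS\subset\St$ be the $\sG$-submodule generated by its image, and put
$$C=C_{\sG}=\St/\cS.$$
This group is finite because $\St_\QQ$ is irreducible. We have $\ell\nmid|C|$ exactly when $w_\psi$ generates $\St_k$.

\begin{thm}\label{finite}
A prime $\ell\ne p$ divides $|C_\sG|$ if and only if it divides $N_\sG$.
\end{thm}

Both conditions depend only on the adjoint group, and hold for a product exactly when they hold for some factor. It therefore suffices to treat absolutely simple types. This is done in Section~\ref{class:section}.

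\begin{lemma}\label{levi}
We have $\St^{\sN}\cong\St_\sL$ and $(C_\sG\otimes k)^{\sN}\cong C_\sL\otimes k$. In particular $C_\sG\otimes k$ is null, and $\ell\mid|C_\sL|$ implies $\ell\mid|C_\sG|$.
\end{lemma}
\begin{proof}
Take $\sP\supset\sB^-$. Restriction to the chambers contained in $\sP$ gives a map $\St\to\St_\sL$. It factors through averaging over $\sN$ and sends $\epsilon$ to $\epsilon_\sL$, so it is bijective on $\St^\sN$. It sends $w_\psi$ to the corresponding vector for $\sL$. Conversely, by Rodier's theorem the image of $k[\sG]w_\psi$ is a quotient of the Gelfand--Graev module of $\sL$, so it is generated by that vector.
\end{proof}

Call $\ell$ \emph{elliptic} for $\sG$ if it divides $[\sG:\sP]$ for every proper $\sP$. The standard symmetric form on $k[\sG/\sB]$ restricts to $\St_k$. Let $\phi$ be the quotient of $\St_k$ by the radical of this form.

\begin{lemma}\label{phi}
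The module $\phi$ is generic. It is cuspidal if $\ell$ is elliptic, and simple if $\ell\nmid|C|$.
\end{lemma}
\begin{proof}
We have $(w_\psi,w_{\psi^{-1}})=|\sU|$, which gives the first claim. The $\sB$-fixed vector of $\St$ with values $(-1)^{l(w)}[\sB w\sB:\sB]^{-1}$ has square $[\sG:\sB]/|\sU|$. Hence the form on $\St^\sN$ is $[\sG:\sP]/|\sN|$ times the form on $\St_\sL$. If $\ell\mid[\sG:\sP]$, then $\St_k^\sN$ lies in the radical. Finally, if $\ell\nmid|C|$, then proper submodules of $\phi$ are non-generic and nonzero quotients are generic. As $\phi$ is self-dual, it is simple.
\end{proof}

The Solomon--Tits exact sequence
$$0\to\St\to A[\sG/\sB]\to\dots\to\bigoplus_{\sP\text{ maximal}}A[\sG/\sP]\to A\to0$$
defines a class $\tau\in H^r(\sG,\St)$. A cuspidal $k[\sG]$-module $M$ has $H^*(\sP,M)=0$ for all proper $\sP$. Therefore
\begin{equation}\label{ST}
H^i(\sG,M)=0\quad(i<r),\qquad\Hom_\sG(\St,M)\xrightarrow{\sim}H^r(\sG,M),\quad f\mapsto f_*\tau.
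\end{equation}
If the last group is nonzero, then $\ell$ is elliptic, by restriction and transfer. If moreover $M$ is non-generic, then $\ell\mid|C|$.

\section{Cuspidal cohomology of Coxeter varieties}

In this section and the next, the adjoint group is absolutely simple and modules are finite-dimensional. We may replace $k$ by the residue field of a sufficiently large finite extension $\cO$ of $\ZZ_\ell$. Let $\sigma$ be the Frobenius, $W$ the absolute Weyl group, and $\delta$ the order of $\sigma$ on $W$. For $w\in W$ we have the Deligne--Lusztig variety $X(w)$ and its torsor $Y(w)$ under the finite torus $T_w$ \cite{dl}.

A Coxeter element $c$ is a product of $r$ simple reflections, one from each $\sigma$-orbit. Put $X=X(c)$ and $Y=Y(c)$. We use the following results.

\begin{enumerate}
\item[(a)] \cite[\S\S1--2]{lusztig} $X$ is smooth and affine of dimension $r$. Its closure $\bar X$ is smooth, and the boundary is a normal crossings divisor with strata $X(v)$, $v<c$. Also $X$ lies in the open Bruhat cell. Thus $\sU$ acts freely on $X$, and so $\sG$ acts freely on $Y$.
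\item[(b)] \cite[\S\S6--7]{lusztig} $H^r_c(X,\bar\QQ_\ell)$ contains the Steinberg representation. In types ${}^2A_2$, $B_2$, $G_2$, $D_4$, $E_6$ it contains a cuspidal unipotent representation on which $\sigma^\delta$ acts by $-q$, $-q$, $-q$, $-q^2$, $\zeta_3q^3$, respectively. The eigenvalues of $\sigma^\delta$ on $H_c^*(X,\bar\QQ_\ell)$ are powers of $q^2$ in type ${}^2A_3$, and powers of $q$ up to sign in type $D_4$.
\item[(c)] \cite[\S3]{br} For nondegenerate $\psi$, the $\psi$-part of $R\Gamma_c(Y,\cO)$ is isomorphic to $\cO[T_c][-r]$.
\end{enumerate}

For a $\sG$-variety $S$, put $h^i(S,M)=\mathbb H^i(\sG,R\Gamma_c(S,k)\otimes M)$. Since $Y$ is smooth and affine, its compactly supported cohomology starts in degree $r$. Hence
$$V(M):=H^r_c(\sG\backslash Y,M)=(H^r_c(Y,k)\otimes M)^\sG,\qquad V(M)^{T_c}=h^r(X,M).$$

\subsection{Duality}
The next lemma is a familiar argument in modular Deligne--Lusztig theory; compare \cite{dudas}.

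\begin{lemma}\label{duality}
Let $M$ be cuspidal. The map $H^i_c(\sG\backslash Y,M)\to H^i(\sG\backslash Y,M)$ is bijective, and both sides vanish for $i\neq r$. Cup product gives a perfect $T_c$-invariant pairing $V(M)\times V(M^*)\to k$, which $\sigma^\delta$ multiplies by $q^{\delta r}$. If $M$ is the reduction of a lattice $\tilde M$, then $V(M)$ is the reduction of the lattice $(H_c^r(Y,\cO)\otimes\tilde M)^\sG$.
\end{lemma}
\begin{proof}
Let $j:Y\to\bar X$ be the natural map. A boundary stratum has the form $\sG\times_\sP X_\sL$, with $\sP$ proper and $\sN$ acting trivially on $X_\sL$. The cover is tame, so the stalk of $R^ij_*k$ at a point of $X_\sL$ is $k[\Omega]\otimes H^i(\Pi,k)$. Here $\Omega$ is a transitive $T_c$-set and $\Pi$ is an open subgroup of the local tame fundamental group. The $p$-group $\sN$ preserves each branch of the boundary, so it acts trivially on $\Pi$. It acts on $\Omega$ through a quotient of the $p'$-group $T_c$, hence trivially.

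The cone of $R\Gamma_c(Y,k)\to R\Gamma(Y,k)$ is therefore built from properly Harish-Chandra induced modules. This proves the first claim. The others follow from affine vanishing, Poincar\'e duality and universal coefficients.
\end{proof}

\subsection{Frobenius invariants}

\begin{prop}\label{frob}
Let $M$ be cuspidal. The pullback $H^r(\sG,M)\to h^r(X,M)^{\sigma^\delta}$ is injective. It is bijective if $\sG$ is split or of type ${}^2A_2$ or ${}^2A_3$.
\end{prop}
\begin{proof}
We omit $M$ from the notation. For a word $\mathbf w=(s_1,\dots,s_m)$, let $\bar X(\mathbf w)$ be the variety of sequences of Borel subgroups $(B_0,\dots,B_m=\sigma B_0)$ in which $B_{i-1}$ and $B_i$ have relative position $1$ or $s_i$. The \emph{shift}
$$\bar X(s_1,\dots,s_m)\to\bar X(s_2,\dots,s_m,\sigma s_1),\qquad(B_i)\mapsto(B_1,\dots,B_m,\sigma B_1),$$
is a universal homeomorphism. Call a word or an element \emph{full} if it involves every $\sigma$-orbit. Strata that are not full have properly induced cohomology, so $h^*$ vanishes on them. In particular $h^*(\bar X(c))=h^*(X(c))$.

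We need two facts from \cite[Theorems 3.2.7, 3.2.9]{gp}, \cite{gkp} and \cite[Theorem 7.5]{he}. First, suppose $w$ is not of minimal length in its $\sigma$-class. Then changes of reduced expression, shifts and inverse shifts bring it to a reduced word $(s,\mathbf u,\sigma s)$. Second, if $w$ is full and of minimal length, then $w\sigma$ has no fixed vector in the reflection representation. Taking determinants, its length is then congruent to $r$ modulo $2$.

\emph{Step 1: $H^i_c(X(w),k)=0$ for $i<l(w)$.} We argue as in \cite{or}. If $w$ has minimal length, $X(w)$ is affine \cite{braff}. If $w=su\sigma(s)$ has length $l(u)+2$, then up to universal homeomorphism $X(w)$ is the union of an $\mathbb A^1$-bundle over $X(u)$ and a $\mathbb G_m$-bundle over $X(u\sigma(s))$ \cite[proof of Theorem 1.6]{dl}. The claim follows by induction.

\emph{Step 2: $H^r(\sG,M)$ is the space of families $(\alpha_c)\in\bigoplus_ch^r(\bar X(c))$, indexed by all Coxeter elements, that are compatible with shifts.} Let $\cF$ be the flag variety, and let $\cF_m$ be the union of the $X(w)$ with $l(w)\le m$. The group $\sG$ acts trivially on $H^*(\cF)$. So \eqref{ST} and Step 1 give $H^r(\sG,M)=h^r(\cF)=h^r(\cF_{r+1})$, and an exact sequence
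$$0\to H^r(\sG,M)\to\bigoplus_ch^r(\bar X(c))\xrightarrow{\partial}\bigoplus_{w\text{ full},\ l(w)=r+1}h^{r+1}(X(w)).$$
Classes from $H^r(\sG,M)$ are pulled back from a point, so they are compatible with shifts.

Conversely, let $(\alpha_c)$ be compatible. A full word $\mathbf w$ of length $r+1$ has exactly two full subwords $c_1,c_2$ of length $r$. Say that $\mathbf w$ \emph{extends} if $\alpha_{c_1}$ and $\alpha_{c_2}$ are the restrictions of one class on $\bar X(\mathbf w)$. If $\mathbf w$ is a reduced word for $w$, this says that the $w$-component of $\partial(\alpha)$ vanishes, so it depends only on $w$. A shift of $\mathbf w$ restricts on each $\bar X(c_i)$ to a shift or to the identity, so the property is invariant under shifts. A word $(\mathbf u,t,t)$ extends: pull back along $\bar X(\mathbf u,t,t)\to\bar X(\mathbf u,t)$. Hence $(s,\mathbf u,\sigma s)$ extends. By parity, no full $w$ of length $r+1$ has minimal length. Thus $\partial(\alpha)=0$.

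\emph{Step 3.} Any two Coxeter elements are joined by shifts \cite[\S1]{lusztig}, which proves injectivity. For surjectivity it suffices to see that every closed path of shifts and inverse shifts acts by a power of $\sigma^\delta$. In types ${}^2A_2$ and ${}^2A_3$, the shifts form a single cycle, with composite $\sigma^2$.

In the split case, view a Borel subgroup as a tuple of maximal parabolic subgroups, one for each simple reflection. A shift at $s$ applies $\sigma$ to the entry $s$ and fixes the others. Let $n_s$ be the signed number of shifts at $s$ along a closed path. If $s$ and $t$ do not commute, a forward shift at $s$ changes their order from $st$ to $ts$, and a forward shift at $t$ changes it back. So $n_s=n_t$, and the path acts by $\sigma^{n_s}$.
\end{proof}

\subsection{An isotropic vector}

\begin{prop}\label{isotropic}
Suppose that $\ell$ is elliptic and $\ell\nmid|C|$. Then $V=V(\phi)$ embeds in $k[T_c]$ and has a nondegenerate, $T_c$-invariant, $(-1)^r$-symmetric form. The space $V^{T_c}$ is an isotropic line on which $\sigma^\delta$ acts trivially. In particular, $\ell$ divides $|T_c|$.
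\end{prop}
\begin{proof}
The form comes from Lemmas~\ref{phi} and \ref{duality}. Since $w_\psi$ generates $\St_k$, evaluation at $w_\psi$ and (c) give inclusions
$$V=\Hom_\sG(\phi,H^r_c(Y,k))\subset V':=\Hom_\sG(\St,H_c^r(Y,k))\hookrightarrow k[T_c].$$
Let $a\in V$ be the class obtained from $\tau$ by the projection $\St\to\phi$. It is nonzero by \eqref{ST} and Proposition~\ref{frob}, and it is fixed by $T_c$ and $\sigma^\delta$. It therefore spans the $T_c$-invariants of both $V$ and $V'$.

Identify $V'$ with $H^r_c(\sG\backslash Y,\St_k^*)$. By functoriality of cup product, $\langle a,a\rangle$ is the trace of $\tau\cup a$, where $a$ is now viewed in $V'$. The module $H^r_c(\sG\backslash Y,\St^*_\cO)$ is torsion-free, and its reduction embeds in $V'$. By (b) it has nonzero $T_c$-invariants. So $a$ lifts to an element $\tilde a$ of this module. The trace of $\tau\cup\tilde a$ lies in $\cO$ and is killed by $|\sG|$, because $\tau$ is. Hence $\langle a,a\rangle=0$.

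If $\ell\nmid|T_c|$, then $V^{T_c}$ would be an orthogonal direct summand of $V$, so it could not be isotropic.
\end{proof}

\section{The exceptional primes}\label{class:section}

\subsection{Six small types}
Proposition~\ref{isotropic} shows that $\ell\mid|C|$ whenever $\ell$ is elliptic and prime to $|T_c|$. We first handle the cases where this is not enough.

\begin{lemma}\label{small}
We have $\ell\mid|C|$ in types ${}^2A_2$, ${}^2A_3$, $B_2$, $G_2$, $D_4$ if $\ell\mid q+1$, and in type $E_6$ if $\ell\mid\Phi_3(q)$.
\end{lemma}
\begin{proof}
By \eqref{ST} and Proposition~\ref{frob}, it suffices to find a non-generic cuspidal $M$ such that $V(M)$ has a nonzero vector fixed by $T_c$ and $\sigma^\delta$.

\emph{Types ${}^2A_2$, $B_2$, $G_2$, type $D_4$ with $\ell=2$, and type $E_6$ with $\ell=3$.} The cuspidal eigenvalue listed in (b) reduces to $1$. Intersect its eigenspace with $H^r_c(X,\cO)$ and reduce. This gives a non-generic cuspidal submodule of $H^r_c(X,k)^{\sigma^\delta}$, and we take $M$ to be its dual.

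\emph{Type ${}^2A_3$, and type $D_4$ with $\ell$ odd.} We first find the eigenvalues of $\sigma^\delta$ on $H^r_c(X,k)$. Up to universal homeomorphism, the boundary strata of $\bar X$ are disjoint unions of products of complements of $\FF_{q^\delta}$-rational hyperplane arrangements. Their eigenvalues are thus powers of $q^\delta$. For any other eigenvalue, the generalized eigenspaces in $H^*_c(X,k)$ and $H^*(\bar X,k)$ agree. They vanish below degree $r$, and by duality on $\bar X$ also above it. Comparing Euler characteristics, such an eigenvalue lifts to characteristic zero. By (b), all eigenvalues on $H^r_c(X,k)$ equal $1$ in type ${}^2A_3$, and $\pm1$ in type $D_4$.

Let $a\in\FF_{q^2}^\times$ have order $\ell$. In type ${}^2A_3$ take $\sG=GU_4(q)$ and the element $s$ of the dual Coxeter torus with eigenvalues $1,1,1,a$. In type $D_4$ take $\sG$ adjoint, and $s$ in the dual Coxeter torus of order $\ell$ with eigenvalues $a^{\pm1},a^{\pm1},a^{\pm1},1,1$ in $SO_8$. In both cases the centralizer of $s$ is isogenous to $GU_3\times GU_1$.

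Let $\chi$ correspond under Jordan decomposition to its cuspidal unipotent character. Then $\chi$ is non-generic. It is cuspidal, since it pairs only with Deligne--Lusztig characters of anisotropic tori. It has multiplicity $\pm1$ in $R_{T_c}(\theta)$ when $\theta$ corresponds to a conjugate of $s$, and multiplicity zero otherwise. The conjugates of $s$ in the dual Coxeter torus are $s$ alone in the first case, and $s^{\pm1}$ in the second.

Let $M$ be the reduction of a lattice affording $\chi$. By Lemma~\ref{duality}, $T_c$ acts on $V(M)$ through an $\ell$-group, so $V(M)^{T_c}\ne0$. In type ${}^2A_3$ this finishes the proof. In type $D_4$, $V(M)$ has dimension two, and $\sigma$ has trace zero because it exchanges $s$ and $s^{-1}$. Its eigenvalues are therefore $1$ and $-1$. If $1$ does not occur on $V(M)^{T_c}$, then $V(M)$ has a quotient line on which $T_c$ and $\sigma$ act trivially. Since $q^4=1$ in $k$, duality shows that $M^*$ has the required property.

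\emph{Type $E_6$ with $\ell\ne3$.} Here $q$ has order $3$ modulo $\ell$, so $\ell\ge7$, and $\ell$ is elliptic by the table below. Take $\sG$ adjoint and suppose $\ell\nmid|C|$. The characteristic polynomial $\Phi_3\Phi_{12}$ of $c$ has simple roots modulo $\ell$, so the $\ell$-part of $T_c$ is cyclic. Let $t$ generate it.

By Proposition~\ref{isotropic}, the summand of $V(\phi)$ fixed by the $\ell'$-part of $T_c$ is a single Jordan block for $t$. Let $j$ be its size. It preserves a nondegenerate symmetric form, so $j$ is odd. Its socle is isotropic, so $j\ne1$. The operator $\sigma$ acts by $1$ on the socle, and by $q^6=1$ on the head. It conjugates $t$ to $t^{q^{\pm1}}$, so $q^{j-1}=1$ in $k$. Hence $j\ge7$.

We obtain a contradiction from the center of $\cO[\sG]$. Let $f$ be the sum of the $27$ coweights in a minuscule orbit, in the group ring of the coweight lattice. Let $f_w\in\ZZ[T_w]$ be its image under the canonical surjection. Let $z$ be the central element of $\bar\QQ_\ell[\sG]$ acting by $\theta(f_w)$ on the geometric series of $(T_w,\theta)$. The Deligne--Lusztig expansion of the regular character shows that the coefficient of $g^{-1}$ in $z$ is
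$$\frac1{|W||\sU|}\sum_{w\in W}\frac{(-1)^{l(w)}}{|T_w|}\sum_\theta\theta(f_w)R_{T_w}(\theta)(g).$$
The inner sum is the trace of an endomorphism of the perfect complex of $\cO[T_w]$-modules $R\Gamma_c(Y(w),\cO)$. It is therefore divisible by $|T_w|$. As $\ell\nmid|W|$, we get $z\in\cO[\sG]$. Now $z$ acts on $\phi$ by a scalar, and on the module in (c) by $f_c$. Thus $f_c$ is constant in $k[t]/(t-1)^7$.

Write $t^{x(\nu)}$ for the image of a coweight $\nu$ in $\langle t\rangle$. Modulo $\ell$, the linear form $x$ is an eigenvector of $c$ for a primitive cube root of unity. Expanding $f_c$ in powers of $\log t$ gives $\sum_\nu x(\nu)^6=0$ in $k$.

We compute this sum. The element $c$ has order $12$ and fixes no nonzero vector, so it has an orbit $\nu_0,\nu_1,\nu_2$ of size three on the $27$ coweights, with sum zero. Up to a scalar, $x$ is the inner product with $\nu_0+\omega\nu_1+\omega^2\nu_2$, where $\omega$ is a primitive cube root of unity. The $27$ coweights have square $4/3$ and mutual products $1/3$ or $-2/3$. Thus $x(\nu_i)=2\omega^i$. Each of the other $24$ has product $-2/3$ with exactly one $\nu_i$, and so has value $-\omega^i$. The sum is $3\cdot2^6+24=216$, which is nonzero in $k$.
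\end{proof}

\subsection{Proof of Theorem~\ref{finite}}
Let $e$ be the order of $q$ modulo $\ell$, and let $h$ be the order of $c\sigma$. Recall that $\ell\mid\Phi_d(q)$ if and only if $d=e\ell^a$ for some $a\geq0$. For the exceptional adjoint groups, the order formulas for the maximal Levi subgroups give the following table. A prime is elliptic exactly when it divides $\Phi_d(q)$ for a listed $d$. The last $d$ in each row is $h$.
$$\begin{array}{l|l|l}
\text{type}&d&|T_c|\\\hline
G_2&2,3,6&\Phi_6\\
{}^3D_4&2,3,6,12&\Phi_{12}\\
F_4&2,3,4,6,8,12&\Phi_{12}\\
E_6&3,6,9,12&\Phi_3\Phi_{12}\\
{}^2E_6&2,3,4,6,12,18&\Phi_{18}\\
E_7&2,6,14,18&\Phi_2\Phi_{18}\\
E_8&2,3,4,5,6,8,10,12,15,20,24,30&\Phi_{30}
\end{array}$$

\emph{Suppose that $\ell\mid N_\sG$.} By Lemma~\ref{levi}, it suffices to find a Levi subgroup $\sL$ with $\ell\mid|C_\sL|$. If $\ell\mid q+1$, then Lemma~\ref{small} applies to some $\sL$, except in type ${}^3D_4$, where Proposition~\ref{isotropic} applies. So assume $\ell\nmid q+1$. In particular $\ell$ is odd.

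In classical types we then have $e\in\cD$ and $e\ge4$. There is a Levi subgroup of type $B_e$, $C_e$, $D_e$, ${}^2D_{e+1}$, ${}^2A_{e-1}$ or ${}^2A_e$. Its order polynomial is divisible by $\Phi_e^2$, and those of its proper Levi subgroups are not. So $\ell$ is elliptic for it. Up to factors $q+1$, the Coxeter torus of its adjoint group has order $q^e+1$ or $q^{e\pm1}+1$, which is prime to $\ell$. Proposition~\ref{isotropic} applies.

In exceptional types, let $\ell\mid\Phi_d(q)$ with $d\in\cD$. For $d=4$ in $E_6$ and $E_7$, use the Levi subgroup $D_4$. Otherwise $d$ occurs in the row of $\sG$ or of one of its Levi subgroups, and is not the last entry there. Since $\ell\nmid q+1$, the prime $\ell$ does not divide the corresponding $|T_c|$, unless the row is $E_6$ and $\ell\mid\Phi_3(q)$. We conclude by Proposition~\ref{isotropic} or Lemma~\ref{small}.

\emph{Suppose that $\ell\nmid N_\sG$ but $\ell\mid|C|$.} By induction on the rank and Lemma~\ref{levi}, $C\otimes k$ is cuspidal. So $\St_k$ has a simple, non-generic, cuspidal quotient $M$, and $\ell$ is elliptic. This excludes type $A_n$, where simple cuspidal modules are generic \cite[III.1--2]{vig}. Thus $2\in\cD$ and $\ell$ is odd.

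We claim that $e=h$. In exceptional types this follows from the two tables. In classical types, the number of maximal isotropic subspaces is a product of factors $q^i+1$, with $i$ odd in the unitary case. So $e$ is even, and $e\equiv2\bmod4$ in the unitary case. Counting isotropic lines shows that $\ell$ divides
$$q^{2n}-1,\quad(q^n-1)(q^{n-1}+1),\quad(q^n+1)(q^{n-1}-1),\quad((-q)^{n+1}-1)((-q)^n-1)$$
in types $B_n$ or $C_n$, $D_n$, ${}^2D_n$, ${}^2A_n$, respectively. As $e\notin\cD$, this forces $e=h$.

When $e=h$, the Brauer tree of the principal block is given by the Hiss--L\"ubeck--Malle conjecture, proved in \cite{dr}. In that tree the Steinberg character is a non-exceptional vertex with two edges. So $\St_k$ has length two. But it has three distinct constituents: $M$, a generic cuspidal one by Lemma~\ref{phi}, and one with nonzero $\sU$-fixed vectors. This contradiction completes the proof.\qed

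\section{Properties of the universal module}

We return to $G$, and assume (Z) throughout this section. Let $K^+$ be the kernel of $K\to\sG=\mathbf G(\FF_q)$.

\subsection{Distances in the building}
Let $X_*=T/(T\cap K)$, and let $\cA=X_*\otimes\mathbb R$ be the standard apartment of the extended building. We identify $G/K$ with the orbit of the origin, so that $\varpi^\mu K$ is the point $\mu\in X_*$. We write $1_x\in\cM$ for the basis vector at $x$. If $a$ is a relative root, an element of $U_a$ fixing $z\in\cA$ fixes every $z'\in\cA$ with $a(z')\le a(z)$. Let $G_z$ be the parahoric subgroup at $z$, with pro-$p$ radical $G_z^+$ and quotient $\sG_z$. The roots of $\sG_z$ are the $a$ with $a(z)\in\ZZ$.

By (Z), $X_*$ contains elements $\mu_i$ dual to the simple roots $a_i$. Put $\rho=\sum\mu_i$. The seminorm $|\mu|=\sum_{a>0}|a(\mu)|$ defines a $G$-invariant function $|x,y|$ of pairs of points in the building. Retractions do not increase it, so it satisfies the triangle inequality.

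\begin{lemma}\label{triangle}
Let $y,z\in\cA$, at least one of them in $X_*$, and let $\cC$ be a closed Weyl chamber containing $z-y$. A point $x$ satisfies $|y,x|=|y,z|+|z,x|$ if and only if $x\in(G_y\cap G_z)(z+\cC)$.
\end{lemma}
\begin{proof}
Sufficiency is clear. Assume equality. Moving $x$ by $G_y\cap G_z$, we may assume that an initial piece of $[z,x]$ lies in a closed alcove of $\cA$. Then $x=g\xi$ with $\xi\in\cA$ and $g$ in the Iwahori subgroup of that alcove. Equality persists when $x$ is replaced by a point of the initial piece, so $a(z-y)a(\xi-z)\ge0$ for all $a$.

By the Iwahori factorization, we may take $g$ to be a product of elements of the groups $U_a\cap G_z$ with $a(\xi-z)>0$. These fix $y$. Finally, $\xi-z$ can be moved into $\cC$ by reflections in roots vanishing on $z-y$. The corresponding walls pass through $y$ and $z$.
\end{proof}

Fix $z\in\cA$ and call $|z,x|$ the \emph{radius} of $x$. For $\xi\in X_*$, let $e_\xi$ be the average of $1_\xi$ over $G_z^+$. Its stabilizer in $\sG_z$ is the parabolic subgroup $\sP_\xi$ whose roots satisfy $a(\xi-z)\le0$. Let $T_\nu\in\cZ$ be the operator of $K\varpi^\nu K$.

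\begin{lemma}\label{leading}
Let $\eta,\nu\in X_*$, with $\eta-z$ and $\nu$ in one closed Weyl chamber, and put $\xi=\eta+\nu$. Then for some $m\geq0$,
$$T_\nu e_\eta=p^m\sum_{g\in\sP_\eta/\sP_\xi}ge_\xi+\text{terms of smaller radius}.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{triangle}, the points of largest radius in the support of $T_\nu1_\eta$ form the orbit $(G_z\cap G_\eta)\xi$. This orbit maps onto $\sP_\eta/\sP_\xi$, and the fibers are orbits of the normal pro-$p$ subgroup $G_z^+\cap G_\eta$.
\end{proof}

\subsection{The Steinberg and Whittaker functionals}
In this subsection $z=0$, so that $\cM^{K^+}=\bigoplus_{\mu\text{ dominant}}A[\sG/\sP_\mu]$.

\begin{lemma}\label{theta}
There is a $\cZ[K]$-linear map $\Theta:\cM\to\St^*\otimes_A\cZ$ with $\Theta(1_\mu)=0$ for singular $\mu$, and $\Theta(1_\mu)=[\sB^-]\otimes s_\mu$ for regular dominant $\mu$. The $s_\mu$ form an $A$-basis of $\cZ$, and $s_\rho=1$.
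\end{lemma}
\begin{proof}
The projection of $\cM$ to the Steinberg-isotypic part of $\cM^{K^+}\otimes\QQ$ is $\St^*\otimes Q$, where $Q$ has a basis $n_\mu$ indexed by the regular dominant $\mu$. Since $\End_\sG(\St^*)=A$, the algebra $\cZ$ acts through $Q$. For dominant $\nu$, Lemma~\ref{leading} gives $T_\nu n_\rho=p^mn_{\rho+\nu}$ plus terms of smaller radius. Hence $Q$ is free over $\cZ$ on $n_\rho$.
\end{proof}

Put $\psi_1(u)=\psi(\varpi^{-\rho}u\varpi^\rho)$. This character is trivial on $U\cap K^+$ and induces a nondegenerate character $\bar\psi$ of $\sU$.

\begin{lemma}\label{whitt}
Extend scalars to $A[\mu_{p^\infty}]$. There is a $\cZ$-linear isomorphism $\cW:\cM_{U,\psi_1}\to\cZ$ with $\cW(1_\rho)=1$. For $v\in\cM^{K^+}$ we have $\cW(v)=\langle w_{\bar\psi},\Theta(v)\rangle$.
\end{lemma}
\begin{proof}
By the Iwasawa decomposition, the $1_\mu$ with $\mu$ regular dominant form a basis of $\cM_{U,\psi_1}$. Define $\cW(1_\mu)=s_\mu$. For these $\mu$ we have $K^+\mu=(U\cap K^+)\mu$, so $e_\mu$ and $1_\mu$ have the same image in $\cM_{U,\psi_1}$. The $e_\mu$ span $(\cM^{K^+})_{\sU,\bar\psi}$, which proves the formula. Since $\cM^{K^+}$ surjects onto $\cM_{U,\psi_1}$, the formula shows that $\cW$ is $\cZ$-linear.
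\end{proof}

We use the same letters after tensoring over $\cZ$. Then $\Lambda(v)(g)=\cW(\varpi^\rho gv)$. The kernel of $\Lambda$ is stable under $G$ and under averaging over $K^+$. So for $v\in\cM_{\lambda,R}$,
\begin{equation}\label{kernel}
\Lambda(v)=0\quad\Longrightarrow\quad\Theta(gv)\in\Hom(C,R)\subset\St^*\otimes R\ \text{ for all }g\in G.
\end{equation}

\subsection{Separation}
We use the theorem of Howlett and Lehrer \cite{hl}: if two parabolic subgroups of a finite reductive group have a common Levi factor, and $e,e'$ are the idempotents of their unipotent radicals, then $e'e$ and $e$ generate the same left ideal over $A$.

\begin{lemma}\label{shelling}
Let $\sG$ be a finite reductive group with standard parabolic subgroups $\sP_J$, and let $I,D$ be disjoint sets of simple roots. Let $\sN'$ be the radical of the parabolic subgroup opposite to $\sP_D$. Suppose that a function $f$ from $\sG/\sP_I$ to an $A$-module satisfies
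$$\sum_{w\in W_D}\sum_{u\in\sN'}(-1)^{l(w)}f(guw)=0\qquad(g\in\sG).$$
Then $f$ is a sum of functions pulled back from the sets $\sG/\sP_{I\cup\{i\}}$, $i\in D$.
\end{lemma}
\begin{proof}
The function $f'(g)=\sum_{w\in W_D}(-1)^{l(w)}f(gw)$ is right invariant under the radical of $\sP_D$. So $f'=0$ by Howlett--Lehrer.

We now use the standard shelling of the building \cite{bjorner}. For a chamber $c\in\sB w\sB/\sB$, put $I(c)=\{i:ws_i>w\}$. Let $b_c$ be the characteristic function of the $I(c)$-residue of $c$. All other chambers of this residue are farther from $\sB$ than $c$. Hence the $b_c$ with $I(c)\supset I$ form a basis of the functions on $\sG/\sP_I$.

Expand $f$ in this basis. The terms with $I(c)\cap D\ne\emptyset$ have the required form and satisfy $b_c'=0$; subtract them. If any term remains, choose one with $c=bw\sB$, $b\in\sB$, and $l(w)$ minimal. Then $w$ is the longest element of $wW_D$, so $f'(bw)$ equals the coefficient of $b_c$. This contradicts $f'=0$.
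\end{proof}

The choice of the point $y$ in the next proof adapts to the building a triangularity argument of Hulsurkar \cite{huls}.

\begin{prop}\label{separation}
Let $E$ be a $\cZ$-module and $v\in\cM_E$. If $\Theta(gv)=0$ for all $g\in G$, then $v=0$. Consequently $\cM$ is flat over $\cZ$.
\end{prop}
\begin{proof}
The vectors in question form a $G$-submodule. Suppose it is nonzero. The module $\cM_E$ has depth zero, so the depth decomposition over $A$ \cite[Appendix A]{dat} gives such a $v\neq0$ fixed by $G_z^+$, for some $z\in\cA$.

Represent $v$ by a finitely supported $G_z^+$-invariant function $f:G/K\to E$. Choose $f$ so that the largest radius $n$ in its support is minimal. Translations by central elements of $X_*$ are Hecke operators and preserve radii. So we may assume that no two distinct $G_z$-orbits meeting the support differ by such a translation. Let $G_z\xi$, with $\xi\in X_*$, be an orbit of radius $n$ meeting the support. View $f$ on it as a function $f_\xi$ on $\sG_z/\sP_\xi$. We will show that $f_\xi$ can be replaced by terms of smaller radius, contrary to the choice of $n$.

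Choose a closed Weyl chamber $\cC$ containing $\xi-z$, and transport $a_i$, $\mu_i$, $\rho$ to $\cC$. Suppose $a_i(\xi-z)\ge1$. By Lemma~\ref{leading} and the relation $T_{\mu_i}m\otimes x=m\otimes T_{\mu_i}x$, any function pulled back from $\sG_z/\sP_{\xi-\mu_i}$ can be replaced by terms of smaller radius. If some $a_i(\xi-z)>1$, then $\sP_{\xi-\mu_i}=\sP_\xi$ and we are done.

Otherwise put
$$I=\{i:a_i(\xi-z)=0\},\qquad D=\{i:a_i(\xi-z)=1\},\qquad y=\xi-\rho.$$
The sets $I$ and $D$ index simple roots of $\sG_z$. Relative to the negative Borel subgroup, $\sP_\xi=\sP_I$ and $\sP_{\xi-\mu_i}=\sP_{I\cup\{i\}}$ for $i\in D$. It remains to check the hypothesis of Lemma~\ref{shelling} for $f_\xi$.

We have $z-y\in\cC$ and $|y,z|+n=|\rho|$. So every $x$ in the support of $f$ satisfies $|y,x|\le|\rho|$. By Lemma~\ref{theta}, $x$ contributes to $\Theta(\varpi^{-y}v)$ only if its position relative to $y$ is regular. This forces $|y,x|=|\rho|$, and the position is then $\rho$ up to a central element. Put $H=G_y\cap G_z$. Lemma~\ref{triangle} and our normalization of $f$ show that $x\in H\xi$. Thus
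$$\sum_{x\in H\xi}[c(x)]\otimes f(x)=0\quad\text{in }\St^*\otimes E,$$
where $c(x)$ is the chamber at $y$ pointing toward $x$.

The images of $H$ in $\sG_y$ and $\sG_z$ are parabolic subgroups with the same Levi quotient, of type $D$. Let $H^+$ be the kernel of the map from $H$ to this quotient. It is a pro-$p$ group whose image in $\sG_z$ is $\sN'$. The chambers $c(x)$ lying in $\cA$ are the $wc(\xi)$ with $w\in W_D$, and the fiber of $c$ over $wc(\xi)$ is $H^+w\xi$. Pairing the last display with $\epsilon$ therefore gives, up to a unit of $A$,
$$\sum_{w\in W_D}\sum_{u\in\sN'}(-1)^{l(w)}f_\xi(uw)=0.$$
The same holds for all $G_z$-translates of $v$, as required.

For flatness, let $E\to E'$ be injective. Then so is $\St^*\otimes_AE\to\St^*\otimes_AE'$, and the first statement shows that $\cM_E\to\cM_{E'}$ is injective.
\end{proof}

\subsection{The Hecke character of the trivial representation}
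Let $\deg:\cZ\to A$ be this character.

\begin{lemma}\label{summand}
The $\sG$-module $\St^*$ is a direct summand of $\cM_{\deg,A}^{K^+}$.
\end{lemma}
\begin{proof}
Let $\pi=C^\infty(G/B,\CC)$ and $\pi_0=C^\infty(G/B,A)$. The Bernstein center acts on the cyclic module $\cM_{\deg,\CC}$ as it does on the trivial representation. So this module has finite length, and its constituents occur in $\pi$. The representation $\St_\CC$ occurs once in $\pi^{K^+}$, namely as the $K^+$-invariants of the Steinberg quotient of $\pi$. By Proposition~\ref{separation}, any irreducible submodule of $\cM_{\deg,\CC}$ is isomorphic to that quotient.

We obtain a map $\beta:\pi\to\cM_{\deg,\CC}$ with $\Theta\beta\ne0$. Scale it so that $\Theta\beta$ is the natural projection to $\St^*_\CC$. Then $\Theta\beta(\pi_0)=\St^*$. Applying Proposition~\ref{separation} to $E=\CC/A$ gives $\beta(\pi_0)\subset\cM_{\deg,A}$. So $\Theta:\cM_{\deg,A}^{K^+}\to\St^*$ restricts to an isomorphism on $\beta(\pi_0^{K^+})$.
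\end{proof}

\subsection{Jacquet modules}
Let $P=LN$ be a standard parabolic subgroup, and let $K_L$, $\cM^L$, $\cZ_L$ be the objects attached to $L$. The Iwasawa decomposition identifies the $N$-coinvariants of $\cM$ with $\cM^L$. The resulting map $\cZ\to\cZ_L$ is the unnormalized Satake map, which is finite.

\begin{lemma}\label{jacquet}
For every $\cZ$-module $E$, there is an isomorphism of $\sL$-modules
$$(\cM_E^{K^+})^{\sN}\cong(\cM^L\otimes_\cZ E)^{K_L^+}.$$
\end{lemma}
\begin{proof}
For any smooth $A[G]$-module $\pi$, the map $(\pi^{K^+})^\sN\to(\pi_N)^{K_L^+}$ is bijective. This is the depth-zero Jacquet lemma (see \cite{mp,dat}), whose proof we recall. Let $\zeta\in X_*$ be dominant with centralizer $L$, and put $z=-t\zeta$ for $t>0$. For small $t$, the group $G_z^+$ is the preimage of $\sN$ in $K$. As $t$ grows, its intersection with $N$ exhausts $N$, its intersection with the opposite radical shrinks to $1$, and its intersection with $L$ remains $K_L^+$. At each wall crossing, averaging over the new group identifies the old and new fixed spaces, by Howlett--Lehrer. The direct limit of these spaces is $(\pi_N)^{K_L^+}$.
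\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem~\ref{ring}]
By Theorem~\ref{finite}, a power of $N_G$ kills $C$. So $\Hom(C,R)=0$, and the result follows from \eqref{kernel} and Proposition~\ref{separation}.
\end{proof}

\begin{lemma}\label{null}
Assume \textup{(Z)} and let $\lambda:\cZ\to k$. Then $\ker\Lambda$ is the largest non-generic submodule of $\cM_{\lambda,k}$. It is nonzero if and only if $\cM_{\lambda,k}^{K^+}$ has a nonzero null submodule.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{whitt} and the exactness of coinvariants.

Suppose $\ker\Lambda\ne0$. By Proposition~\ref{separation} it has nonzero $K^+$-fixed vectors, and by \eqref{kernel} it embeds in $\Ind_K^G\Hom(C,k)$. By the Cartan decomposition, the $K^+$-invariants of the latter are a product of modules obtained from $\Hom(C,k)$ by Harish-Chandra restriction and induction. They are null by Lemma~\ref{levi}.

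Conversely, let $M\subset\cM_{\lambda,k}^{K^+}$ be null. The functional $v\mapsto\cW(\varpi^\mu v)$ on $M$ transforms under $U\cap K$ by a character. This character is either nontrivial on $U\cap K^+$ or a Whittaker character of $\sU$. In both cases the functional vanishes. The Iwasawa decomposition gives $M\subset\ker\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} under \textup{(Z)}]
Let $P=LN$ be standard. The algebra $\cZ_L\otimes_{\cZ,\lambda}k$ is finite-dimensional. Its composition factors are the extensions $\lambda_L:\cZ_L\to k$ of $\lambda$, and each occurs as a submodule. By Lemma~\ref{jacquet} and flatness, a simple $\sL$-module embeds in $(\cM_{\lambda,k}^{K^+})^\sN$ if and only if it embeds in $(\cM^L_{\lambda_L,k})^{K_L^+}$ for some such $\lambda_L$. Note also that the Hecke character of $\Ind_P^G\chi$ is the restriction to $\cZ$ of the Hecke character $\lambda_\chi$ of $\chi$.

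Assume (2). We have $\cM^L_{\lambda_\chi,k}\cong\chi\otimes\cM^L_{\deg,k}$. By Lemma~\ref{summand}, its $K_L^+$-invariants contain $\Hom(C_\sL,k)$. This module is null, and it is nonzero by Theorem~\ref{finite}. So $\cM_{\lambda,k}^{K^+}$ receives a nonzero map from the Harish-Chandra induction of a null module. Lemma~\ref{null} gives (1).

Assume (1). Take a nonzero null submodule of $\cM_{\lambda,k}^{K^+}$, and a minimal $P$ for which it has nonzero $\sN$-fixed vectors. We obtain a simple, null, cuspidal submodule $M$ of some $(\cM^L_{\lambda_L,k})^{K_L^+}$. By Lemma~\ref{null} and Theorem~\ref{ring} for $L$, we have $\ell\mid N_L$. It remains to show that $\lambda_L=\lambda_\chi$ for some $\chi$, and for this we may assume $L=G$.

Let $G^1$ be the subgroup generated by the compact subgroups. The projection $k[G/K]\to k[G/G^1]$ is $\cZ$-linear for a finite homomorphism $\alpha:\cZ\otimes k\to k[G/G^1]$. Since $M$ is cuspidal, only the summands with $\mu$ central contribute to
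$$\Ext^*_\sG(M,k[G/K]^{K^+})=\bigoplus_\mu\Ext_\sG^*(M,k[\sG/\sP_\mu]).$$
The projection is split injective on the sum of those summands. It is therefore injective on $\Ext^*$, and so $\ker\alpha$ kills the displayed groups.

The ring $\cZ\otimes k$ is a polynomial ring in the $T_{\mu_i}$ over a Laurent polynomial ring. So $\lambda$ has a finite free resolution. By flatness, $\cM_{\lambda,k}^{K^+}$ has a finite resolution by sums of copies of $k[G/K]^{K^+}$. Hence $\ker\alpha$ acts nilpotently on $\Hom_\sG(M,\cM_{\lambda,k}^{K^+})\neq0$, and $\lambda(\ker\alpha)=0$. As $\alpha$ is finite, $\lambda=\chi\circ\alpha=\lambda_\chi$ for a character $\chi$ of $G/G^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in general]
Embed the center $Z$ in an unramified induced torus $Z'$, and put $\mathbf G'=(\mathbf G\times Z')/Z$. This group satisfies (Z) and has the same adjoint group. Mark its objects with primes. The module $\cM'$ and the algebra $\cZ'$ are graded by the finitely generated abelian group $\Omega=G'/GK'$. Their parts of degree zero are $\cM$ and $\cZ$. In particular, $\lambda$ extends to a character $\lambda'$ of $\cZ'$. We claim that, for any extension, (1) holds for $\lambda$ if and only if it holds for $\lambda'$.

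Put $E=\cZ'\otimes_{\cZ,\lambda}k$. Then $E_0=k$, and $Z'(F)$ provides homogeneous units whose degrees form a subgroup of finite index. The character $\lambda'$ defines a graded homomorphism $E\to k[\Omega]$. Its image is $k[\Omega_1]$ for a subgroup $\Omega_1$. Its kernel is nilpotent, because every homogeneous element has a power that is a scalar multiple of a unit. Graded $k[\Omega_1]$-modules are free. So both $E$ and $k[\Omega]$ have finite filtrations whose quotients are free over $k[\Omega_1]$.

As $\cM'$ is flat, $\cM'_E$ has a nonzero non-generic $G$-submodule if and only if $\cM'_{k[\Omega]}$ does. As a $G$-module, the first is a direct sum of $G'$-conjugates of $\cM_{\lambda,k}$. The second is the twist of $\cM'_{\lambda',k}$ by $G'\to k[\Omega]^\times$, so it is a direct sum of copies of $\cM'_{\lambda',k}$. A non-generic $G$-submodule generates a non-generic $G'$-submodule, and the claim follows.

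Finally, corresponding Levi subgroups satisfy $N_L=N_{L'}$, and unramified characters of $L$ extend to $L'$. Hence (2) holds for $\lambda$ if and only if it holds for some extension $\lambda'$. The theorem for $G$ now follows from the theorem for $G'$.
\end{proof}

\end{document}
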